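# Exact Conditions for Reconciling TM$_2$ Mixing with LMA and Dark-LMA Data through Arbitrary Charged-Lepton Corrections

Claude

*Autonomous unpublished manuscript*

## Abstract

The measured solar angle now excludes uncorrected TM$_2$ mixing. We determine exactly which charged-lepton mixing matrices restore agreement, allowing all three angles and all phases. With the phases free, three angles reproduce a given PMNS matrix if and only if three explicit quadrilaterals close. We also obtain the smallest possible correction in closed form. For the NuFIT 7.0 best-fit angles, the largest charged-lepton angle must be at least $1.6^\circ$ for the LMA solution and $14.4^\circ$ for its dark-LMA mirror image, and both values are attained. Dark-LMA cannot be reached by any single rotation or by any CKM-like matrix, but two rotations suffice. For a single (1,2) rotation we find the complete allowed region. Contrary to a recent numerical study, $\theta_{23}$ places no upper bound on this rotation, and $|J_{CP}|<0.04$.

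## 1 Introduction

In the trimaximal pattern TM$_2$ [1], the second column of the lepton mixing matrix is $(1,1,1)^T/\sqrt3$. This gives $\sin^2\theta_{12}=1/(3\cos^2\theta_{13})\simeq0.341$. With the JUNO data [2] included, the $3\sigma$ range ends at $0.321$ [3]. The pattern can therefore survive only with corrections, and the charged-lepton sector is a natural source of them.

Non-standard interactions permit a second solar solution, dark-LMA, with $\theta_{12}>45^\circ$ [4]. It is related to LMA by $\theta_{12}\to90^\circ-\theta_{12}$ and $\delta_{CP}\to180^\circ-\delta_{CP}$, together with a reversal of the mass ordering [5]. One may ask whether a corrected TM$_2$ pattern can describe this solution too.

Charged-lepton corrections have a long history [6]. Exact sum rules for $\cos\delta_{CP}$ are known when the correction consists of one or two rotations [7–10]. A third rotation has been included perturbatively [8] or numerically [11]. Recent work confronts one- and two-rotation schemes with JUNO [12, 13].

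The closest study is by Singh, Tapender, Singh and Verma [14]. They scanned TM$_2$ with a (1,2) correction of size $\lambda$ and phase $\delta$. For LMA they reported $0.1\lesssim\lambda\lesssim0.33$, attributed the upper limit to $\theta_{23}$, and found $|J_{CP}|$ up to $0.13$. For dark-LMA they reported solutions with $\lambda>0.24$.

Here we solve the problem for an arbitrary unitary correction, without expanding in any angle. To our knowledge, the necessary and sufficient conditions (Results 1 and 2) and the sharp minimum (Result 3) are new. They apply equally to TM$_1$. Specializing to the (1,2) sector replaces the scan of Ref. [14] by an exact region and corrects three of its conclusions.

Section 2 derives the general conditions. Section 3 applies them to the LMA and dark-LMA data, and Sec. 4 concludes.

## 2 Formalism: TM$_2$ mixing with a general charged-lepton matrix

Let $u=(1,1,1)^T/\sqrt3$, $a=(2,-1,-1)^T/\sqrt6$ and $b=(0,1,-1)^T/\sqrt2$. Written by columns,

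$$
U_{TM_2}=\left(\cos\theta\,a+e^{-i\phi}\sin\theta\,b,\;\; u,\;\; \sin\theta\,a-e^{-i\phi}\cos\theta\,b\right).\tag{1}
$$

The physical mixing matrix is $U_{lep}^\dagger U_{TM_2}Q$, where the diagonal matrix $Q$ contains the Majorana phases. Any unitary $U_{lep}$ can be written as

$$
U_{lep}=PVP',\qquad V=R_{23}\,U_{13}\,R_{12},\tag{2}
$$

with diagonal phase matrices $P,P'$ and

$$
R_{23}=\begin{pmatrix}1&0&0\\0&C_{23}&S_{23}\\0&-S_{23}&C_{23}\end{pmatrix},\quad
U_{13}=\begin{pmatrix}C_{13}&0&S_{13}e^{-i\delta_\ell}\\0&1&0\\-S_{13}e^{i\delta_\ell}&0&C_{13}\end{pmatrix},\quad
R_{12}=\begin{pmatrix}C_{12}&S_{12}&0\\-S_{12}&C_{12}&0\\0&0&1\end{pmatrix}.
$$

Here $S_{ij}=\sin\vartheta_{ij}$ and $C_{ij}=\cos\vartheta_{ij}$, with charged-lepton angles $0\le\vartheta_{ij}<90^\circ$. Lower-case $s_{ij},c_{ij}$ refer to the measured angles.

Let $U$ be the PMNS matrix in the standard parametrization, and let $(w_1,w_2,w_3)=(|U_{e2}|,|U_{\mu2}|,|U_{\tau2}|)$. Then

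$$
w_1^2=s_{12}^2c_{13}^2,\qquad w_3^2=A+K\cos\delta_{CP},\qquad w_2^2=1-w_1^2-w_3^2,\tag{3}
$$

where $A=c_{12}^2s_{23}^2+s_{12}^2c_{23}^2s_{13}^2$ and $K=2s_{12}c_{12}s_{23}c_{23}s_{13}$.

**Reduction to one column.** A given $U_{lep}$ reproduces $U$, up to unphysical row phases, for some $\theta,\phi,Q$ if and only if

$$
\left|(U_{lep}^\dagger u)_i\right|=w_i,\qquad i=1,2,3.\tag{4}
$$

Necessity is immediate. Conversely, suppose Eq. (4) holds, and choose a diagonal phase matrix $D$ such that $U_{lep}^\dagger u$ is the second column of $DU$. The unitary matrix $U_{lep}DU$ then has second column $u$.

Its third column is a unit vector in the span of $a$ and $b$, so up to a phase it has the form in Eq. (1). Orthogonality fixes the first column up to a phase. Hence $U_{lep}DU=U_{TM_2}Q$, as required. The argument works for any Majorana phases in $U$.

It remains to decide whether there are vectors $x=P^\dagger u$ and $v$ such that

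$$
x=Vv,\qquad |x_i|=u_i,\qquad |v_i|=w_i.\tag{5}
$$

We call this a *solution*. We keep the components $u_i\ge0$ general, so that the results cover any pattern defined by one fixed column. We use the notation

$$
z=R_{12}v,\qquad y=R_{23}^Tx,\qquad Y=1-u_1^2-T,\qquad Z=1-w_3^2-T,
$$

where $T$ is a real variable. In a solution $y=U_{13}z$, so $y_2=z_2$. Setting $T=|y_2|^2$ then gives $|y_3|^2=Y$ and $|z_1|^2=Z$.

**Result 1.** *Fix the three angles $\vartheta_{ij}$. A solution exists for some $\delta_\ell$ if and only if, in each of the following lists, no entry exceeds the sum of the other three:*

$$
\begin{aligned}
\mathcal Q_e&=(u_1,\;C_{12}C_{13}w_1,\;S_{12}C_{13}w_2,\;S_{13}w_3),\\
\mathcal Q_\mu&=(C_{23}u_2,\;C_{12}w_2,\;S_{12}w_1,\;S_{23}u_3),\\
\mathcal Q_\tau&=(w_3,\;C_{13}C_{23}u_3,\;C_{13}S_{23}u_2,\;S_{13}u_1).
\end{aligned}\tag{6}
$$

*Proof.* Equation (5) implies

$$
\begin{aligned}
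x_1&=C_{12}C_{13}v_1+S_{12}C_{13}v_2+S_{13}e^{-i\delta_\ell}v_3,\\
C_{23}x_2-S_{23}x_3&=C_{12}v_2-S_{12}v_1,\\
v_3&=S_{13}e^{i\delta_\ell}x_1+C_{13}S_{23}x_2+C_{13}C_{23}x_3 .
\end{aligned}
$$

These are closed quadrilaterals in the complex plane, with the sides listed in Eq. (6). This proves necessity. For sufficiency we must show that the three can be closed simultaneously.

For $p,q\ge0$, let $\langle p,q\rangle=[\,|p-q|,\,p+q\,]$. This is the range of $|p+qe^{i\xi}|$. Two such intervals meet exactly when none of the four lengths exceeds the sum of the other three. Define three closed intervals of $T$:

$$
\begin{aligned}
I_{23}:&\quad \sqrt T\in\langle C_{23}u_2,S_{23}u_3\rangle&&\iff&\sqrt Y&\in\langle C_{23}u_3,S_{23}u_2\rangle,\\
I_{12}:&\quad \sqrt T\in\langle C_{12}w_2,S_{12}w_1\rangle&&\iff&\sqrt Z&\in\langle C_{12}w_1,S_{12}w_2\rangle,\\
I_{13}:&\quad C_{13}\sqrt Y\in\langle w_3,S_{13}u_1\rangle&&\iff&C_{13}\sqrt Z&\in\langle u_1,S_{13}w_3\rangle .
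\end{aligned}\tag{7}
$$

The first equivalence follows from
$$(C_{23}u_2\pm S_{23}u_3)^2+(C_{23}u_3\mp S_{23}u_2)^2=1-u_1^2,$$
and the second follows in the same way. In the third line, both sides are equivalent to
$$|C_{13}^2(1-T)-u_1^2-w_3^2|\le2S_{13}u_1w_3 .$$

Equation (7) shows that the conditions on $\mathcal Q_e$, $\mathcal Q_\mu$ and $\mathcal Q_\tau$ say, respectively, that $I_{12}$ meets $I_{13}$, that $I_{12}$ meets $I_{23}$, and that $I_{13}$ meets $I_{23}$. Intervals on a line that meet pairwise have a common point, namely the largest left endpoint. Call it $T$. We now construct the solution.

1. Since $T\in I_{23}$, there is an $x$ with moduli $u_i$ for which $y=R_{23}^Tx$ has moduli $(u_1,\sqrt T,\sqrt Y)$.
2. Since $T\in I_{12}$, there is a $v$ with moduli $w_i$ for which $z=R_{12}v$ has moduli $(\sqrt Z,\sqrt T,w_3)$.
3. Since $T\in I_{13}$, there is a $\xi$ with $|u_1e^{i\xi}-S_{13}w_3|=C_{13}\sqrt Z$. The vector
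$$z'=\left((u_1e^{i\xi}-S_{13}w_3)/C_{13},\;\sqrt T,\;w_3\right)^T$$
has the same moduli as $z$.
4. Let $R_{13}$ denote $U_{13}$ at $\delta_\ell=0$. The unit vector $R_{13}z'$ has first two components $u_1e^{i\xi}$ and $\sqrt T$, so it has the same moduli as $y$.

Hence $x=Mv$, where $M=R_{23}D_1R_{13}D_2R_{12}$ for some diagonal phase matrices $D_1,D_2$. This unitary matrix has

$$|M_{13}|=S_{13},\qquad |M_{12}|=S_{12}C_{13},\qquad |M_{23}|=S_{23}C_{13}.$$

Its decomposition (2) therefore has the prescribed angles and some phase $\delta_\ell$. Absorbing the outer phases into $x$ and $v$ gives Eq. (5). ∎

For TM$_2$, put $(W_e,W_\mu,W_\tau)=\sqrt3\,(w_1,w_2,w_3)$. **If all $\vartheta_{ij}\le30^\circ$, the following inequalities are necessary and sufficient:**

$$
\begin{aligned}
|C_{12}C_{13}W_e-1|&\le S_{12}C_{13}W_\mu+S_{13}W_\tau, &&\text{(8a)}\\
|C_{12}W_\mu-C_{23}|&\le S_{12}W_e+S_{23}, &&\text{(8b)}\\
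|W_\tau-C_{13}C_{23}|&\le S_{13}+C_{13}S_{23}. &&\text{(8c)}
\end{aligned}
$$

These are the conditions on the first two entries of each list in Eq. (6), so they are necessary for all angles. For angles up to $30^\circ$, the conditions on the last two entries hold automatically. In $\mathcal Q_e$ and $\mathcal Q_\mu$ those entries are at most $1/2$, while the first entry is at least $1/2$. In $\mathcal Q_\tau$ they are at most $u_3/2$, while the second entry is at least $3u_3/4$.

Some models also fix $\delta_\ell$, for example by setting $V=V_{CKM}$. That case is covered by the next result.

**Result 2.** *Fix the three angles and $\delta_\ell$. A solution exists if and only if there is a $T$ with $T,Y,Z\ge0$, and phases with $\xi_1+\xi_2+\xi_3=\delta_\ell \pmod{2\pi}$, such that*

$$
\begin{aligned}
u_2^2&=C_{23}^2T+S_{23}^2Y+2C_{23}S_{23}\sqrt{TY}\cos\xi_1,\\
w_2^2&=C_{12}^2T+S_{12}^2Z+2C_{12}S_{12}\sqrt{TZ}\cos\xi_2,\\
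C_{13}^2w_3^2&=Y+S_{13}^2Z+2S_{13}\sqrt{YZ}\cos\xi_3 .
\end{aligned}\tag{9}
$$

*Proof.* A solution satisfies

$$x_2=C_{23}y_2+S_{23}y_3,\qquad v_2=C_{12}z_2+S_{12}z_1,\qquad C_{13}z_3=y_3+S_{13}e^{i\delta_\ell}z_1 .$$

Choose the overall phase so that $y_2=z_2=\sqrt T$, and write $y_3=\sqrt Ye^{i\xi_1}$ and $z_1=\sqrt Ze^{-i\xi_2}$. The squared moduli of the three relations are then Eq. (9).

Conversely, define $z_1,z_2,y_3$ by these formulas, and define $z_3$ by the third relation. The last line of Eq. (9) gives $|z_3|=w_3$, so $z$ is a unit vector. The vector $y=U_{13}z$ has the stated second and third components, so $|y_1|=u_1$. The first two lines of Eq. (9), together with normalization, give the required moduli of $x=R_{23}y$ and $v=R_{12}^Tz$. ∎

For generic $T$, each line of Eq. (9) fixes one $\xi_i$ up to sign. The general problem thus reduces to one equation in $T$ for each choice of signs.

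We next find how small the correction can be.

**Result 3.** *Let $u_2=u_3$, as holds for TM$_1$ and TM$_2$. Define $\chi_0=\arcsin u_1$, $\chi=\arcsin w_1$ and $\Delta=|\chi-\chi_0|$. Every solution has $|(U_{lep})_{11}|=C_{12}C_{13}\le\cos\Delta$, and therefore*

$$
\max(S_{12},S_{13})\ge S_*\equiv\sqrt{1-\cos\Delta}.\tag{10}
$$

*The bound is attained by $S_{12}=S_{13}=S_*$, $\tan\vartheta_{23}=\tan^2(\vartheta_{12}/2)$ and $\delta_\ell=180^\circ$, provided that*

$$
w_3^2=\frac{1-w_1^2}{1+\cos\Delta}.\tag{11}
$$

*Proof.* Put $\cos\Theta=V_{11}=C_{12}C_{13}$. Since $v_1=\sum_iV_{i1}^*x_i$, the Cauchy–Schwarz inequality gives $|v_1-x_1\cos\Theta|\le\sin\Theta\cos\chi_0$. Hence

$$\sin(\chi_0-\Theta)\le\sin\chi\le\sin(\chi_0+\Theta),$$

which forces $\Theta\ge\Delta$. Equation (10) follows because $\min(C_{12},C_{13})^2\le C_{12}C_{13}$.

For attainment, let $S=S_*$, $C=\sqrt{\cos\Delta}$, $\rho=\cos\chi/\sqrt{1+C^2}$ and $\eta=\operatorname{sgn}(\chi_0-\chi)$, with $\eta=1$ if $\Delta=0$. Take $v=(\sin\chi,\;\eta\rho C,\;-\eta\rho)^T$, which satisfies Eq. (11). Using $S\sqrt{1+C^2}=\sin\Delta$, we find that $y=U_{13}R_{12}v$ has

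$$y_1=\sin(\chi+\eta\Delta)=u_1,\qquad y_3=-Cy_2 .$$

Then $x_2=(C_{23}-CS_{23})y_2$ and $x_3=-(S_{23}+CC_{23})y_2$. Their moduli are equal for $\tan\vartheta_{23}=(1-C)/(1+C)=\tan^2(\vartheta_{12}/2)$. This angle does not exceed $\vartheta_{12}$. ∎

## 3 Analysis and Discussion

Table 1 lists our inputs from NuFIT 7.0 [3]. The best fit is the one for normal hierarchy (NH) in the ATM-IC23 analysis, which has $\delta_{CP}=207^\circ$. The ranges enclose the $3\sigma$ ranges of both hierarchies and both analysis variants. We leave $\delta_{CP}$ free unless stated otherwise.

All numbers below are direct evaluations of the formulas. The ranges are treated as a box, not as a joint confidence region, and renormalization-group effects are neglected.

| Parameter | Best fit | Range |
|---|---|---|
| $s_{12}^2$ (LMA) | 0.3039 | 0.287–0.322 |
| $s_{12}^2$ (dark-LMA mirror image) | 0.6961 | 0.678–0.713 |
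| $s_{23}^2$ | 0.480 | 0.441–0.587 |
| $s_{13}^2$ | 0.0224 | 0.0206–0.0241 |

*Table 1: Oscillation inputs.*

At the best-fit angles $K=0.06878$, while $A=0.33767$ for LMA and $A=0.15398$ for dark-LMA.

**LMA with a (1,2) rotation.** Take $\vartheta_{13}=\vartheta_{23}=0$, with $(U_{lep})_{12}=S_{12}e^{i\delta}$ and real diagonal entries. Then

$$U_{lep}^\dagger u=\tfrac1{\sqrt3}\left(C_{12}-S_{12}e^{i\delta},\;C_{12}+S_{12}e^{-i\delta},\;1\right)^T .$$

By Eq. (4), the model reproduces $U$ if and only if

$$
\sin2\vartheta_{12}\cos\delta=1-3s_{12}^2c_{13}^2,\qquad \cos\delta_{CP}=\frac{1/3-A}{K}.\tag{12}
$$

The second relation is the known sum rule for a fixed $|U_{\tau2}|$ [10]. It does not contain $\vartheta_{12}$ or $\delta$, and the first relation does not contain $\theta_{23}$. The atmospheric angle therefore cannot bound the size of the correction.

At $s_{23}^2=0.48$ the sum rule gives $|\cos\delta_{CP}|<0.2$ throughout the LMA box, so it can always be satisfied. The complete allowed region is

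$$
0.054\le\sin2\vartheta_{12}\cos\delta\le0.160,\tag{13}
$$

with the value $0.1087$ at the best fit. The smallest $S_{12}$ is $0.027$ over the box and $0.054$ at the best fit. Every larger angle up to $45^\circ$ is allowed.

Reference [14] uses the truncated entries $1-\lambda^2/2$ and $\lambda e^{i\delta}$. That matrix equals $\operatorname{diag}(N,N,1)$ times an exact rotation, with $N^2=1+\lambda^4/4$ and $S_{12}=\lambda/N$. For $\lambda\le0.5$, the truncation raises each extracted $s_{ij}^2$ by less than $1.7\%$.

The bound $\lambda\le0.33$ fails in the truncated form as well. Substituting $(\lambda,\delta,\theta,\phi)=(0.5,\,82^\circ,\,35^\circ,\,247^\circ)$ into Eq. (4) of Ref. [14] gives

$$U_{e3}=0.1463+0.0410\,i,\qquad U_{\mu3}=0.0257-0.6984\,i,\qquad |U_{e2}|^2=0.2979 .$$

Thus $(s_{12}^2,s_{23}^2,s_{13}^2)=(0.305,\,0.500,\,0.0231)$. This point lies inside both our ranges and theirs.

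**LMA with a general correction.** At the best fit, $w_1^2=0.29709$ and $\sin\Delta=0.0390$, so $S_*=0.0276$. Equation (11) is met for $\cos\delta_{CP}=0.20$. The smallest possible value of the largest charged-lepton angle is therefore $1.58^\circ$, about half of what a (1,2) rotation needs. Over the box the minimum is $S_*=0.0136$.

If we also impose $\delta_{CP}=207^\circ$, then $(W_e,W_\mu,W_\tau)=(0.9441,\,1.1312,\,0.9106)$. Equation (8b) requires $C_{12}W_\mu-S_{12}W_e\le C_{23}+S_{23}$, and hence

$$
\max(\vartheta_{12},\vartheta_{23})\ge\arctan\frac{W_\mu-1}{W_e+1}=3.86^\circ .\tag{14}
$$

With all three angles at this value, Eq. (8b) is an equality. Equations (8a) and (8c) read $0.060\le0.137$ and $0.085\le0.134$. So $3.86^\circ$ is the exact minimum at the full best-fit point.

**CP violation.** For a (1,2) rotation at the best-fit angles, Eq. (12) gives $\cos\delta_{CP}=-0.063$. Then $|J_{CP}|=\tfrac12Kc_{13}^2|\sin\delta_{CP}|=0.0336$, whatever the size of the rotation.

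Unitarity alone gives the standard bound $|J_{CP}|\le s_{13}/4$. The truncation multiplies $J_{CP}$ by $N^4$ and $s_{13}$ by $N$. Even in the truncated model, therefore, $|J_{CP}|\le N^3\sqrt{0.0241}/4<0.04$. The value $0.13$ cannot occur.

Equation (8) shows exactly how the sum rule weakens when the other two angles are nonzero. Take the CKM-like values $(S_{12},S_{23},S_{13})=(0.225,\,0.042,\,0.004)$ with free phases. Equation (8c) becomes

$$
0.9531\le W_\tau\le1.0451 .\tag{15}
$$

At the best-fit angles, Eqs. (8a) and (8b) hold throughout this interval: their left sides are below $0.09$ and their right sides exceed $0.22$. The exact prediction is therefore

$$
-0.507\le\cos\delta_{CP}\le0.384 .\tag{16}
$$

For $\sin\delta_{CP}<0$, the sum-rule value $266^\circ$ broadens to the interval from about $240^\circ$ to $293^\circ$, and $|J_{CP}|\gtrsim0.029$. Small third-generation angles must therefore be included when the sum rule is tested.

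**Neutrinoless double beta decay.** The reduction (4) holds for all Majorana phases. With $Q$ free, $m_{ee}$ fills the usual three-neutrino band for the given angles and masses. Any narrower band reflects an additional assumption about $Q$.

**Dark-LMA.** From Eq. (3),

$$
w_3\le g\equiv c_{12}s_{23}+s_{12}c_{23}s_{13},\tag{17}
$$

and $w_2$ obeys the same bound with $s_{23}\leftrightarrow c_{23}$. The function $g$ increases with $s_{13}$. It decreases with $\theta_{12}$ when $\tan\theta_{12}\tan\theta_{23}>s_{13}$, and it increases with $\theta_{23}$ when $\tan\theta_{12}\tan\theta_{23}<1/s_{13}$. In the ranges below we can therefore maximize $g$ by first lowering $\theta_{12}$ and then raising $\theta_{23}$. We obtain four conclusions.

*(i) No single rotation works.* Non-standard interactions may widen the allowed ranges, so we take the generous set $s_{12}^2\ge0.6$, $0.377\le s_{23}^2\le0.623$ and $s_{13}^2\le0.025$. Equation (17) gives

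$$w_2,\,w_3\le0.4992+0.0752<0.575<1/\sqrt3,$$

while $w_1^2\ge0.585$. A single rotation leaves one $w_i$ equal to $1/\sqrt3$, so it is excluded at any angle and phase. The margin between $0.6$ and $0.678$ also covers the truncation discussed above.

Reference [14] accepted any $s_{12}^2$ between $0.5$ and $0.8$ as dark-LMA. A unitary (1,2) correction reaches only the part below $0.6$, where $\sin^22\theta_{12}>0.96$. The JUNO data give $\sin^22\theta_{12}\simeq0.845\pm0.011$ [3], and this quantity is nearly insensitive to the octant.

*(ii) No CKM-like matrix works.* In the dark-LMA box of Table 1, $g\le0.4348+0.0822$, so $W_\tau<0.896$. Equation (8c) then requires

$$
C_{13}(C_{23}-S_{23})-S_{13}<0.896,\tag{18}
$$

whatever the value of $\vartheta_{12}$. This implies $\max(S_{13},S_{23})>0.05$. If $S_{13}\le0.004$, it implies $S_{23}>0.095$, more than twice $|V_{cb}|$.

*(iii) At least one angle exceeds the Cabibbo angle.* At the best fit, $w_1^2=0.68051$ and $\cos\Delta=0.93779$. Result 3 gives $S_*=0.249$, or $14.4^\circ$, which is attained for $\cos\delta_{CP}=0.16$. Over the box, $w_1^2\ge0.66166$, and the sharp bound is

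$$
\max(S_{12},S_{13})\ge0.235 .\tag{19}
$$

The bound stays above the Cabibbo value $0.225$ as long as $s_{12}^2c_{13}^2\ge0.648$.

*(iv) Two rotations suffice.* The mirror image of the full best-fit point has $\delta_{CP}=333^\circ$ and $(W_e,W_\mu,W_\tau)=(1.4288,\,0.5592,\,0.8036)$. For $(\vartheta_{12},\vartheta_{13},\vartheta_{23})=(29^\circ,0,11^\circ)$, Eqs. (8a–c) read

$$0.250\le0.271,\qquad 0.493\le0.884,\qquad 0.178\le0.191 .$$

A solution therefore exists, and two is the minimum number of rotations.

## 4 Conclusions

We have given necessary and sufficient conditions for an arbitrary charged-lepton matrix to reconcile a fixed-column neutrino pattern with the measured mixing. For TM$_2$ with free phases and angles up to $30^\circ$, they reduce to the three inequalities (8). The smallest possible correction is given by Eq. (10). Table 2 compares the consequences with the earlier scan.

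| Case | Ref. [14] | This work |
|---|---|---|
| LMA, (1,2) rotation | $0.1\lesssim\lambda\lesssim0.33$ | Exact region (13); no bound from $\theta_{23}$ |
| Magnitude of $J_{CP}$ | Up to $0.13$ | Below $0.04$ |
| Dark-LMA, (1,2) rotation | Allowed for $\lambda>0.24$ | Excluded for $s_{12}^2\ge0.6$ |
| LMA, any $U_{lep}$ | Not treated | Largest angle $\ge1.58^\circ$ at the best-fit angles (sharp) |
| Dark-LMA, any $U_{lep}$ | Not treated | Largest angle $\ge14.4^\circ$ at the best-fit angles (sharp) |

*Table 2: Comparison of results.*

For LMA, a correction of a few degrees is enough, and a CKM-like correction can be tested through the interval (16). For dark-LMA, TM$_2$ requires at least two charged-lepton rotations, with third-generation mixing larger than that of the quarks.

## References

[1] W. Grimus and L. Lavoura, arXiv:0809.0226; C. H. Albright and W. Rodejohann, Eur. Phys. J. C 62, 599 (2009).

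[2] JUNO Collaboration, "Measurement of Neutrino Oscillation Parameters at JUNO and Indication of the Neutrino Mass Ordering," arXiv:2609.37895.

[3] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, "NuFit 7.0," arXiv:2612.27390, Table 2 and Eq. (3.1).

[4] O. G. Miranda, M. A. Tórtola and J. W. F. Valle, arXiv:hep-ph/0406280.

[5] P. Bakhti and Y. Farzan, arXiv:1403.0744; P. Coloma and T. Schwetz, arXiv:1604.05772.

[6] P. H. Frampton, S. T. Petcov and W. Rodejohann, arXiv:hep-ph/0401206.

[7] D. Marzocca, S. T. Petcov, A. Romanino and M. C. Sevilla, arXiv:1302.0423.

[8] S. T. Petcov, arXiv:1405.6006.

[9] I. Girardi, S. T. Petcov and A. V. Titov, arXiv:1504.00658.

[10] I. Girardi, S. T. Petcov, A. J. Stuart and A. V. Titov, arXiv:1509.02502.

[11] J. A. Acosta, A. Aranda and J. Virrueta, "CP violating phase from charged-lepton mixing," arXiv:1402.0754.

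[12] A. Giarnetti, S. Marciano and D. Meloni, arXiv:2603.29876.

[13] P. B. Denton, J. Gehrlein and H. Truelson, arXiv:2606.05291.

[14] A. K. Singh, Tapender, L. Singh and S. Verma, "Reconciling TM$_2$ Mixing with LMA and Dark-LMA Data based on Minimal Corrections from Charged-Lepton Sector," arXiv:2605.14724.
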